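# The weak Paley–Wiener property: a complete criterion for connected groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which connected locally compact groups have the weak Paley–Wiener property, without assuming that the group is type I, solvable or linear. We also remove three hypotheses from Führ's theorem on group extensions.

## 1. Introduction

Groups are locally compact and second countable, and representations are unitary. A group $G$ has the *weak Paley–Wiener property* (wPW) if every nonzero subrepresentation of the regular representation $\lambda_G$ is injective on $L_c^\infty(G)$, the bounded measurable functions of compact support. For type I groups this says that the Fourier transform of a nonzero $f\in L^\infty_c(G)$ is nonzero Plancherel-almost everywhere. The general formulation is that of [F, Remark 16].

**Known results.** Following special cases by Moss and Park, wPW was proved for simply connected nilpotent Lie groups in [G1, LR, AL], and for completely solvable groups in [G2]. Kaniuth, Lau and Schlichting [KLS] showed that a SIN group has wPW if and only if it has no nontrivial compact normal subgroup. They also proved a weaker, topological version of wPW for simply connected solvable groups.

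The strongest general result I know of is Führ's [F, Theorem 2]. It assumes that $G$ is type I, that $N\lhd G$ is closed, type I and regularly embedded, and that almost every $G/G_\gamma$, $\gamma\in\widehat N$, has an invariant measure. Then $G$ has wPW if both of the following hold.

* **(I)** The Fourier transform of a nonzero $\varphi\in L_c^\infty(N)$ vanishes on no $G$-invariant set of positive Plancherel measure.
* **(II)** For almost every $\gamma$, the little group $G_\gamma/N$ has wPW for its regular representation twisted by the inverse Mackey obstruction.

Führ deduced wPW for simply connected solvable Lie groups that are type I and have regularly embedded nilradical. He also obtained a criterion for motion groups.

**New results.** For connected groups we replace these sufficient conditions by a necessary and sufficient one.

**Theorem A.** *A connected locally compact group $G$ has wPW if and only if it is a Lie group and satisfies the following, where $K$ is a maximal compact subgroup.*

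* **(a)** *For Lebesgue-almost every $\ell\in\mathfrak g^*$, the coadjoint stabilizer $G_\ell$ contains no circle group.*
* **(b)** *Some vector of $\mathfrak g/\mathfrak k$ has trivial stabilizer in $K$.*

**Corollary.**

1. *Every connected Lie group without nontrivial compact subgroups has wPW. In particular, every simply connected solvable Lie group does.*
2. *A connected solvable Lie group has wPW if and only if it satisfies (a) and has no nontrivial compact normal subgroup.*
3. *A connected Lie group with reductive Lie algebra has wPW if and only if it is $\mathbb R^a\times\widetilde{SL}_2(\mathbb R)^n$.*

Part 1 is immediate. In part 2, $K$ is a torus, so its generic stabilizer on $\mathfrak g/\mathfrak k$ is $K\cap Z(G)$. In part 3, any circle is tangent to a Cartan subalgebra and so violates (a). The listed groups are the reductive ones without circles.

The second theorem does not require connectedness. Section 2 gives (I) a meaning for arbitrary $N$.

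**Theorem B.** *Let $N$ be a closed normal subgroup of any $G$. Condition (I) is necessary for wPW. It is sufficient in each of these cases:*

1. *$N$ is type I and (II) holds;*
2. *$G/N$ is abelian and has no nontrivial compact subgroup.*

Case 1 is Führ's theorem without the type I assumption on $G$, the regular embedding, or the invariant measures. Case 2 removes all auxiliary hypotheses from [F, Corollary 11].

**Examples.** Let $H_3=\mathbb C\times\mathbb R$ be the Heisenberg group. The oscillator group $H_3\rtimes\mathbb T$ satisfies (b) but not (a). The semidirect product of the symmetric $3\times3$ matrices with $SO(3)$ satisfies (a) but not (b).

Now let $\mathbb T$ act on $N=H_3\times\mathbb C$ by $t(w,s,v)=(tw,s,t^2v)$. Then $N\rtimes\mathbb T$ satisfies (a) and (b), so it has wPW, although almost every little group is $\{\pm1\}$. Thus (II) is not necessary, even for split compact extensions. In particular, the "only if" part of [F, Theorem 9], as stated in the arXiv version, fails for this nonabelian $N$.

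The proof of Theorem A follows the Mackey recursion for algebraic groups, as in Duflo [D]. We use the operator kernels of [F], and Section 8 is a growth count in the style of Gelfand and Kirillov.

## 2. Tools, and the proof of Theorem B

Let $\Phi$ be a countable set of finite measures on $G$, and let $\pi$ be a representation. Let $p(\pi,\Phi)$ be the projection onto
$$\{v:\pi(\mu)\pi(g)v=0\text{ for all }\mu\in\Phi,\ g\in G\}.$$
This is the largest subrepresentation annihilating $\Phi$, and $p(\pi,\Phi)$ is central in $\pi(G)''$. We say that $\Phi$ *detects* $\pi$ if $p(\pi,\Phi)=0$. This is unchanged on passing to a multiple of $\pi$.

By convolution with approximate identities, $G$ has wPW if and only if each nonzero $f\in C_c(G)$ detects $\lambda_G$. In that case each nonzero compactly supported measure does too.

**Lemma 1.** *$\Phi$ detects $\int^\oplus\pi_x\,dx$ if and only if it detects almost every $\pi_x$.*

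*Proof.* In the definition, $g$ may be restricted to a countable dense set. The joint kernel of countably many decomposable operators is the direct integral of the joint kernels. ∎

For a closed subgroup $H$, put $\delta=(\Delta_G/\Delta_H)^{1/2}$. We realize $\operatorname{Ind}_H^G\sigma$ on functions satisfying $v(gh)=\delta(h)^{-1}\sigma(h)^{-1}v(g)$.

**Lemma 2.** *$\operatorname{Ind}_H^G\sigma$ annihilates $f\in C_c(G)$ if and only if*
$$k(y,x):=\int_H f(yhx)\delta(h)\sigma(h)\,dh=0\quad\text{for all }x,y\in G.$$

*Proof.* The vectors $v_\varphi(g)=\int_H\delta(h)\sigma(h)\varphi(gh)\,dh$, with $\varphi\in C_c(G,\mathcal H_\sigma)$, are dense. The function $f$ sends $v_\varphi$ to $y\mapsto\int_G k(y,x)\varphi(x^{-1})\,dx$, and $k$ is continuous. ∎

**Lemma 3** (Mackey [Ma]). *Let $N\lhd G$ be closed and type I, and let $\gamma\in\widehat N$. Let $\sigma$ be a representation of $G_\gamma$ whose restriction to $N$ is a multiple of $\gamma$. Then every subrepresentation of $\operatorname{Ind}_{G_\gamma}^G\sigma$ is induced from a subrepresentation of $\sigma$.*

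No regularity of the embedding is needed here. The orbit map $G/G_\gamma\to\widehat N$ is a Borel injection, so $(\operatorname{Ind}\sigma)(N)''$ contains $L^\infty(G/G_\gamma)$, and the imprimitivity theorem applies.

Regard $\varphi\in C_c(N)$ as a measure on $G$. Then $p(\lambda_G,\varphi)$ projects onto the joint kernel of the $G$-conjugates of $\lambda_G(\varphi)$. It is therefore the largest $G$-invariant central projection of $\lambda_G(N)''\cong\lambda_N(N)''$ annihilating $\varphi$. Hence (I) says:

> Every nonzero $\varphi\in C_c(N)$ detects $\lambda_G$.

We use this as the definition for arbitrary $N$. It holds if either $G$ or $N$ has wPW.

**Proof of Theorem B.** Necessity was just observed. Assume (I), and let $0\ne f\in C_c(G)$.

*Case 1.* Let $\Gamma$ be the set of $\gamma$ for which $\operatorname{Ind}_N^G\gamma$ annihilates $f$. By Lemma 2 it is closed and $G$-invariant, and its members annihilate every function $n\mapsto f(yn)$. So $\Gamma$ is null by (I).

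Take $\gamma\notin\Gamma$ satisfying (II), and extend it to a projective representation $\gamma'$ of $G_\gamma$. Then $\operatorname{Ind}_N^{G_\gamma}\gamma=\gamma'\otimes\lambda'$, where $\lambda'$ is the twisted regular representation of $G_\gamma/N$. By Lemma 3, any nonzero subrepresentation of $\operatorname{Ind}_N^G\gamma$ is induced from $\gamma'\otimes\rho$ with $0\neq\rho\subset\lambda'$.

If it annihilates $f$, then by Lemma 2, $\rho$ annihilates every matrix coefficient of
$$hN\mapsto\int_N f(yhnx)\delta(hn)\gamma'(hn)\,dn .$$
These coefficients lie in $L_c^\infty(G_\gamma/N)$, so they vanish by (II). Lemma 2 then gives $\gamma\in\Gamma$, a contradiction.

So $f$ detects almost every $\operatorname{Ind}_N^G\gamma$. Since $\lambda_G$ is a direct integral of multiples of these representations, Lemma 1 finishes the proof.

*Case 2.* Suppose $f$ does not detect $\lambda_G$. For any character $\eta$ of $G/N$, neither does $\eta f$, because $\eta\otimes\lambda_G\cong\lambda_G$. Let $\int^\oplus\pi_x\,dx$ be the central decomposition of $\lambda_G$. For each $\eta$, we have $\pi_x(\eta f)=0$ on a set of $x$ of positive measure. By Fubini, for a positive-measure set of $x$ this holds on a positive-measure set of $\eta$.

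The image of $\operatorname{supp}f$ lies in an open subgroup $\mathbb R^a\times\mathbb Z^b$ of $G/N$. Thus $\pi_x(\eta f)$ is a real-analytic function of the restriction of $\eta$, which ranges over $\mathbb R^a\times\mathbb T^b$. For the $x$ above it vanishes identically. By Fourier uniqueness on $G/N$, these $\pi_x$ annihilate every $n\mapsto f(yn)$. This contradicts (I). ∎

## 3. Reduction to the algebraic case

We say that a representation annihilates $D\in\mathcal U(\mathfrak g_{\mathbb C})$ if it annihilates $\varphi*D$ for all test functions $\varphi$. A countable approximate identity suffices, so Lemma 1 applies.

**Proposition 4.** *Let $G$ be a connected Lie group without nontrivial compact normal subgroups, such that $\operatorname{ad}\mathfrak g$ is algebraic.*

1. *If (a) and (b) hold, then $G$ has wPW.*
2. *If (a) holds and (b) fails, then the Haar measure $m_K$ does not detect $\lambda_G$.*
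3. *If (a) fails, then a nonzero subrepresentation of $\lambda_G$ annihilates a nonzero $D\in\mathcal U(\mathfrak g_{\mathbb C})$.*

**Proof of Theorem A from Proposition 4.** Suppose $K_0\neq\{e\}$ is compact and normal. Then $L^2(G/K_0)$ annihilates $\delta_e-m_{K_0}$, so wPW fails. If $G$ is Lie, (b) fails too. We may therefore assume there is no such $K_0$. Then $G$ is Lie by the Gleason–Yamabe theorem.

Put $\mathfrak g_1=[\mathfrak g,\mathfrak g]+\mathfrak k$. Since $\pi_1(K)\to\pi_1(G)$ is onto, the map $\mathfrak g\to\mathfrak g/\mathfrak g_1$ integrates to a homomorphism from $G$ onto a vector group. Its kernel $G_1$ is connected and contains $K$.

The maximal compact normal subgroup of $G_1$ is characteristic, hence trivial. Also $\operatorname{ad}\mathfrak g_1$ is algebraic. Indeed, derived algebras of linear Lie algebras and Lie algebras of compact linear groups are algebraic, and algebraic Lie algebras generate an algebraic one (Chevalley). So Proposition 4 applies to $G_1$.

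Every compact subgroup of $G$ lies in $G_1$ and fixes a complement of $\mathfrak g_1$ pointwise. Hence each of (a) and (b) holds for $G$ if and only if it holds for $G_1$. If both hold, $G_1$ has wPW, and so does $G$ by Theorem B(2).

Otherwise we show that (I) fails for $G_1\lhd G$. In case 2 of the proposition, $p(\lambda_{G_1},m_K)$ is $G$-invariant, because conjugacy of maximal compact subgroups gives $G=G_1N_G(K)$.

In case 3, let $p\ne0$ be a central projection of $\lambda_G(G_1)''$ annihilating $D$. Let $V$ be the span of $\operatorname{Ad}(G)D$ and put $m=\dim V$. By analyticity, we can choose $g_1,\dots,g_m$ arbitrarily near $e$ so that the $\operatorname{Ad}(g_j)D$ span $V$. By strong continuity, the product of the commuting projections $\lambda_G(g_j)p\lambda_G(g_j)^{-1}$ is then nonzero, and it annihilates $V$. So the largest central projection annihilating $V$ is nonzero, and it is $G$-invariant. ∎

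**From now on $G$ is as in Proposition 4.** Its centre $Z$ is compactly generated and has no nontrivial compact subgroup, so $Z\cong\mathbb R^a\times\mathbb Z^b$. We write $Z^0$ for its identity component and $\mathfrak z$ for its Lie algebra.

## 4. Towers

### 4.1 Construction

We build triples $(G_i,\mathfrak u_i,\xi_i)$, starting from $(G,0,0)$. Each $G_i$ is the preimage under $\operatorname{Ad}$ of an algebraic group. Let $\mathfrak n_i$ be the largest ideal of $\mathfrak g_i$ consisting of $\operatorname{ad}_{\mathfrak g}$-nilpotent elements. Then $\mathfrak u_i\subset\mathfrak n_i$ is a $G_i$-invariant ideal, and $\xi_i\in\mathfrak u_i^*$ is fixed by $G_i$.

The analytic subgroup $N_i$ is closed and nilpotent. It has no nontrivial compact subgroup, since such a subgroup would be central in $G$. So $N_i$ and $U_i=\exp\mathfrak u_i$ are closed and simply connected. Define the character $\chi_i(\exp Y)=e^{i\xi_i(Y)}$ of $U_i$.

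Put $\mathfrak c=\{Y\in\mathfrak n_i:[Y,\mathfrak n_i]\subset\ker\xi_i\}$, which contains $\mathfrak u_i$.

* If $\mathfrak c\ne\mathfrak u_i$, put $\mathfrak u_{i+1}=\mathfrak c$.
* If $\mathfrak c=\mathfrak u_i$ and $[\mathfrak n_i,\mathfrak n_i]\not\subset\mathfrak u_i$, put $\mathfrak u_{i+1}=\{Y\in[\mathfrak n_i,\mathfrak n_i]+\mathfrak u_i:[Y,\mathfrak n_i]\subset\mathfrak u_i\}$.
* Otherwise stop.

In the first two cases $\mathfrak u_{i+1}$ is $G_i$-invariant, strictly contains $\mathfrak u_i$, and satisfies $[\mathfrak u_{i+1},\mathfrak u_{i+1}]\subset\ker\xi_i$. In the second case this follows from nilpotency and the Jacobi identity.

Let $E_i$ be the affine space of extensions of $\xi_i$ to $\mathfrak u_{i+1}$. Choose any $\xi_{i+1}\in E_i$, and let $G_{i+1}$ be its stabilizer in $G_i$.

A complete sequence of choices is a *tower* $t$. We write $L,N,U,\xi,\chi$ for its final $G_i,N_i,U_i,\xi_i,\chi_i$. Then $\mathfrak z\subset\mathfrak u$, $[\mathfrak n,\mathfrak n]\subset\mathfrak u$, and $\xi([\cdot,\cdot])$ is a symplectic form on $\mathfrak n/\mathfrak u$. Put
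$$\pi_t=\operatorname{Ind}_U^G\chi,\qquad \mathcal A_t=\{\ell\in\mathfrak g^*:\ell|_{\mathfrak u}=\xi\}.$$
Applying Lemma 3 at every step gives:

**(T0)** Every subrepresentation of $\pi_t$ is induced from a subrepresentation of $\operatorname{Ind}_U^L\chi$.

Call a property of towers *generic* if it can be ensured by making each $\xi_{i+1}$ avoid a null subset of $E_i$, which may depend on the earlier choices. A countable conjunction of generic properties is generic, and so holds for some tower. We need three facts.

**(T1)** $\Phi$ detects $\lambda_G$ if and only if it generically detects $\pi_t$.

**(T2)** A Borel set $\mathcal E\subset\mathfrak g^*$ is null if and only if $\mathcal E\cap\mathcal A_t$ is generically null in $\mathcal A_t$.

**(T3)** If $0\ne f\in C_c(G)$ and $x\in G$, then generically $y\mapsto\int_Uf(yux)\chi(u)\,du$ is not identically zero.

For (T1), apply Lemma 1 at each step to
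$$\operatorname{Ind}_{U_i}^G\chi_i=\int_{E_i}^\oplus\operatorname{Ind}_{U_{i+1}}^G\chi_{i+1}\,d\xi_{i+1}.$$
Detection passes to almost every choice. Failure of detection passes to a non-null set of choices, so it can be preserved while avoiding any prescribed null sets. The same argument with Fubini's theorem proves (T2).

For (T3), suppose the integral over $U_i$ is nonzero at $y$. As a function of $\xi_{i+1}$, the integral over $U_{i+1}$ is the Fourier transform of a nonzero continuous compactly supported function on the vector group $U_{i+1}/U_i$. It is therefore nonzero almost everywhere.

### 4.2 The last group

By Mostow [Mo], $\operatorname{Ad}L$ is the semidirect product of $\operatorname{Ad}N$ and a Levi factor acting semisimply on $\mathfrak g$. Every compact subgroup is conjugate into this factor under $\operatorname{Ad}N$. Let $R\subset L$ be its preimage. Then $L=RN$, $R\cap N=Z^0$, the algebra $\mathfrak r$ is reductive, and $R^0Z$ has finite index in $R$. Choose $R$-invariant decompositions
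$$\mathfrak r=\mathfrak z\oplus\mathfrak r',\qquad\mathfrak n=\mathfrak u\oplus\mathfrak w,\qquad\mathfrak g=\mathfrak l\oplus\mathfrak q.$$

Fix a maximal torus of $K$, and let $\Lambda$ be the lattice of $X$ in its Lie algebra with $\exp2\pi X=e$. Every circle in $G$ is conjugate to $\exp\mathbb RX$ for some nonzero $X\in\Lambda$. In particular, $\mathcal E=\{\ell:G_\ell\text{ contains a circle}\}$ is $\sigma$-compact.

**Lemma 5.** *Condition (a) holds if and only if generically $L$ contains no circle.*

*Proof.* For $\ell\in\mathcal A_t$, induction along the tower gives $G_\ell\subset L$. So $\mathcal E\cap\mathcal A_t$ is empty if $L$ has no circle. By (T2), it suffices to show that it has interior otherwise.

In that case $R$ contains a circle, tangent to a Cartan subalgebra of $\mathfrak r$. The set $\mathcal A^0=\{\ell\in\mathcal A_t:\ell|_{\mathfrak w\oplus\mathfrak q}=0\}$ is $R$-isomorphic to $\mathfrak r'^*$. The conjugates of a Cartan subalgebra cover an open set, so $\mathcal E\cap\mathcal A^0$ has interior in $\mathcal A^0$.

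Let $\ell\in\mathcal A^0$ and $Y\in\mathfrak w\oplus\mathfrak q$ satisfy $\ell([Y,\mathfrak n])=0$. Successively $Y\in\mathfrak g_i$ for all $i$, so $Y\in\mathfrak w$. Then $Y=0$ by nondegeneracy. Hence $\operatorname{ad}^*(\mathfrak n)\ell$ restricts onto $(\mathfrak w\oplus\mathfrak q)^*$, and the action map $N\times\mathcal A^0\to\mathcal A_t$ is a submersion at $(e,\ell)$. As $\mathcal E$ is invariant, the claim follows. ∎

We use the Stone–von Neumann theorem and the metaplectic representation [Fo]. The representation $\operatorname{Ind}_U^N\chi$ is a multiple of an irreducible representation $\omega$. Let $\widetilde R\to R$ be the double cover pulled back from the metaplectic group of $\mathfrak w$, with kernel $\{1,\epsilon\}$. Let $\omega'$ be its metaplectic representation. If $\mathfrak w=0$, take the split cover and its sign character.

Let $\zeta$ be the character of the central subgroup $Z_*=Z^0\times\{1,\epsilon\}$ with $\zeta|_{Z^0}=\chi$ and $\zeta(\epsilon)=-1$. Put $\lambda_\zeta=\operatorname{Ind}_{Z_*}^{\widetilde R}\zeta$. Then $\operatorname{Ind}_U^L\chi$ is a multiple of
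$$\operatorname{Ind}_N^L\omega:\quad rn\longmapsto\omega'(r)\omega(n)\otimes\lambda_\zeta(r).\tag{1}$$
Since $\omega$ is irreducible, its subrepresentations come from the second tensor factor.

**Now suppose that $L$ has no circle.** Then $\widetilde R^0$ is contractible and reductive. So $\widetilde R^0=A\times S$, with $A$ a vector group and $S=\widetilde{SL}_2(\mathbb R)^n$.

Let $C$ be the kernel of the action of $\widetilde R$ on $\mathfrak r$. The groups $A$, $Z(S)$ and $Z\times\{1,\epsilon\}$ generate a compactly generated central subgroup of finite index in $C$. By Schur's theorem, $[C,C]$ is finite. Hence the torsion elements of $C$ form a finite group $\widetilde F$, and $C/\widetilde F\cong A\times\mathbb Z^b$ for some $b$.

Let $F\subset R$ be the image of $\widetilde F$, let $F_0$ be the kernel of $F$ on $\mathfrak w$, and put
$$B=F_0U.$$

**Lemma 6.** *If (a) holds, then generically $K\cap B$ is a principal isotropy group of $K$ on $\mathfrak g/\mathfrak k$.*

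*Proof.* We use two standard facts about representations of compact groups [Br]. A principal isotropy group acts trivially on the normal space to its orbit. The principal isotropy on $E\oplus E'$ is obtained by first taking the principal isotropy group on $E$, and then its principal isotropy on $E'$.

Put $K_i=K\cap G_i$ and $\mathfrak p_i=\mathfrak g_i/(\mathfrak u_i+\mathfrak k_i)$. Require $\xi_{i+1}$ to be a principal point for $K_i$ on $E_i$. Its stabilizer is $K_{i+1}$.

Choosing a fixed point as origin identifies $E_i$ with the $K_i$-module $(\mathfrak u_{i+1}/\mathfrak u_i)^*\cong\mathfrak u_{i+1}/\mathfrak u_i$. Since $\mathfrak u_{i+1}\cap\mathfrak k_i=0$,
$$\mathfrak p_i\cong E_i\oplus\mathfrak g_i/(\mathfrak u_{i+1}+\mathfrak k_i).$$
As a $K_{i+1}$-module, the last summand is $\mathfrak p_{i+1}\oplus\mathfrak g_i/(\mathfrak g_{i+1}+\mathfrak k_i)$. The second term embeds in the normal space to $K_i\xi_{i+1}$, so it is a trivial module. Thus a principal isotropy group of $K_{i+1}$ on $\mathfrak p_{i+1}$ is also one of $K_i$ on $\mathfrak p_i$.

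By Lemma 5 we may also require that $L$ has no circle. Then $K\cap L$ is finite, and its principal isotropy on $\mathfrak l/\mathfrak u$ is the kernel of the action.

This kernel contains $K\cap B$. Conversely, an element of the kernel is $N$-conjugate to a torsion element of $R$ acting trivially on $\mathfrak r'\oplus\mathfrak w$, that is, to an element of $F_0$. Since $F_0$ centralizes $N/U$, the group $N$ normalizes $B$. So the kernel is $K\cap B$. ∎

## 5. Moving cosets to infinity

**Lemma 7.** *Let $H$ be the identity component of a real linear algebraic group and $K$ a maximal compact subgroup. Let $U$ be a connected unipotent subgroup and $F$ a finite subgroup normalizing $U$. Suppose that $K\cap sU=\emptyset$ for all $s\in F\setminus\{e\}$. Then for each compact $\Omega\subset H$ there is $x\in H$ such that $\Omega\cap xsUx^{-1}=\emptyset$ for all $s\in F\setminus\{e\}$.*

*Proof.* The Levi and Iwasawa decompositions give $H=PK$, where $P$ is a connected, simply connected, solvable, semialgebraic subgroup.

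Closed subsets of $H$ form a compact metrizable space in the Chabauty–Fell topology. Consider the closure of the $P$-conjugation orbit of the tuple $(sU)_{s\in F}$. The exponential map is a homeomorphism from nilpotent to unipotent matrices. So every tuple $c=(C_s)$ in this closure has the following form. The set $C_e=U'=\exp\mathfrak u'$ is a unipotent group, with $\mathfrak u'$ a limit of conjugates of $\mathfrak u$. Each $C_s$ is empty, or is a coset of $U'$ in its normalizer.

Choose a minimal nonempty closed $P$-invariant subset $\mathcal M$ of this closure. The set $J=\{s:C_s\ne\emptyset\}$ is constant on $\mathcal M$. It suffices to prove that $J=\{e\}$.

*Step 1: $\mathcal M$ is a point.* For $c\in\mathcal M$, the set
$$O(c)=\{(\operatorname{Ad}(x)\mathfrak u',(xc_sx^{-1})_{s\in J}):x\in P,\ c_s\in C_s\}$$
is semialgebraic in the product of a Grassmannian with $H^J$. Two distinct orbits in $\mathcal M$ would give disjoint sets of this kind, each in the closure of the other. This is impossible, because $\dim(\overline O\setminus O)<\dim O$ for nonempty semialgebraic $O$ [BCR].

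So $\mathcal M=P/P_c$ is a single compact orbit. The stabilizer $P_c$ is semialgebraic, so it has finitely many components. Thus $P/P_c^0$ is a compact manifold. It is contractible, because $P$ and $P_c^0$ are, so it is a point.

*Step 2: rigidity.* Let $\mathcal M=\{c\}$, with $C_s=\lim x_jsUx_j^{-1}$ for all $s$. Put $U_j=x_jUx_j^{-1}$ and $m=|F|$. Let $s\in J$, and choose $c_j\in x_jsUx_j^{-1}$ converging to a point of $C_s$. Then $c_j^m\in U_j$. The elements
$$s_j=c_j\exp(-m^{-1}\log c_j^m)$$
lie in the same cosets, satisfy $s_j^m=e$, and converge to some $s'\in C_s$.

The element $s'$ fixes a point $o$ of $H/K$. As $P$ is transitive on $H/K$ and normalizes $C_s=s'U'$, every point is fixed by an element of $s'U'$. Unipotent groups act freely and properly on $H/K$. So $s'$ acts trivially on the manifold $U'\backslash H/K$, and hence on $T_o(H/K)/\mathfrak u'o$.

Homomorphisms from a finite group to a Lie group are locally rigid [W]. After conjugating by elements tending to $e$, we may therefore assume that $s_j=s'$. The $s'$-invariant subspaces $\mathfrak u_jo$ converge to $\mathfrak u'o$. Thus the trace of $s'$ on $T_o(H/K)/\mathfrak u_jo$ tends to the dimension of that space. Only finitely many traces are possible, so for large $j$ this action is trivial.

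A finite-order diffeomorphism of a connected manifold is trivial if it has a fixed point with identity differential. So $s'$ acts trivially on $U_j\backslash H/K$. Conjugating back, $s$ acts trivially on $U\backslash H/K$. Hence $sU$ meets $K$, which forces $s=e$. ∎

**Lemma 8.** *Suppose that $L$ has no circle and $K\cap B=\{e\}$. For each compact $\Omega\subset G$, the set of $x$ with $x\Omega x^{-1}\cap B\subset U$ is open and nonempty.*

*Proof.* It is open because $B\setminus U$ is closed.

Let $\overline K\supset\operatorname{Ad}K$ be maximal compact in $\operatorname{Ad}G$. Its preimage in $G$ is connected, since $\operatorname{Ad}G/\overline K$ is simply connected. It has compact Lie algebra, so it is $K\times\mathbb R^k$ for some $k$.

Suppose $b\in sU$, with $s\in F_0$, satisfies $\operatorname{Ad}b\in\overline K$. For $m=|F_0|$ we get $b^m\in U\cap Z=Z^0$. Multiplying $b$ by an element of $Z^0$, we may assume $b^m=e$. Then $b\in K\cap B$, so $s=e$. Lemma 7 therefore applies to $\operatorname{Ad}G$, $\operatorname{Ad}U$ and $\operatorname{Ad}F_0\cong F_0$, and gives the required $x$. ∎

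## 6. Sufficiency

In Lemmas 9 and 10, $L$ has no circle.

**Lemma 9.** *Let $\Phi$ be a countable set of continuous functions on $\widetilde R$ that transform by $\zeta^{-1}$ under $Z_*$ and have compact support modulo $Z_*$. If $\Phi$ does not detect $\lambda_\zeta$, then there is a nonzero finite-dimensional representation $\tau$ of $\widetilde F$, with $\tau(\epsilon)=-1$, such that*
$$\sum_{s\in\widetilde F}\varphi(s)\tau(s)=0\qquad(\varphi\in\Phi).$$

Here integrals are taken modulo $Z_*$. These functions are $Z_*$-averages of functions in $C_c(\widetilde R)$, so Lemmas 1 and 2 apply to them.

*Proof. Step 1: reduction to $SC$.* Put $F_*=\widetilde FZ^0$. Every irreducible constituent of the finite-dimensional representation $\operatorname{Ind}_{Z_*}^{F_*}\zeta$ occurs in the restriction of an irreducible representation of $C$. Irreducible representations of $C$ are finite-dimensional. So for one of them, $\tau$, on which $Z_*$ acts by $\zeta$, the family $\Phi$ does not detect
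$$\operatorname{Ind}_{F_*}^{\widetilde R}(\tau|_{F_*})=\int^\oplus_{\widehat{C/F_*}}\operatorname{Ind}_C^{\widetilde R}(\eta\tau)\,d\eta .$$
Write $\eta=e^{i\theta}$, with $\theta$ in the vector space $\Theta=\operatorname{Hom}(C/F_*,\mathbb R)$.

The group $\widetilde R$ acts through a finite quotient on its abelian normal subgroup $Z_1=A\times Z(S)$, and it fixes $Z^0$. An element acting nontrivially on $Z_1$ therefore acts nontrivially on $Z_1/Z^0$. As $\eta$ varies, the character of $\eta\tau$ on $Z_1$ ranges over a coset of the connected group $\widehat{Z_1/Z^0}$. So for almost every $\eta$, the stabilizer of this character is the centralizer of $Z_1$.

That centralizer is $SC$, since outer automorphisms of $\widetilde{SL}_2(\mathbb R)$ invert its centre. By Lemmas 1–3, for a non-null set of $\theta$ the family $\Phi|_{SC}$ does not detect $\operatorname{Ind}_C^{SC}(e^{i\theta}\tau)$.

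*Step 2: the representations of $\widetilde{SL}_2(\mathbb R)$.* This group acts on the universal cover $\mathbb R$ of the projective line. Its centre is generated by the translation $z$ by $\pi$. The principal series $I_{\mu,\nu}$ has rotation weights $\kappa\in\mu+2\mathbb Z$. Its matrix coefficient from weight $\kappa$ to weight $\kappa+2d$ is
$$M(\kappa,d,\nu;g)=\frac1\pi\int_0^\pi\big((g^{-1})'(t)\big)^{(1+\nu)/2}e^{-i\kappa g^{-1}(t)+i(\kappa+2d)t}\,dt .$$
This is entire in $(\kappa,\nu)$. For real $\kappa$ and $g$ in a compact set, it is $O(e^{c|\operatorname{Re}\nu|})$.

The relative discrete series $D_\alpha^\pm$, $\alpha>1$, is infinitesimally the submodule of $I_{\pm\alpha,\alpha-1}$ with weights $\pm\alpha,\pm(\alpha+2),\dots$. Pukánszky [P] decomposes the representation induced from the central character $z\mapsto e^{i\pi\mu}$. Up to multiplicity, it is the sum of a Lebesgue direct integral of the $I_{\mu,\nu}$, $\nu\in i\mathbb R$, and of the $D^\pm_\alpha$ with $\pm\alpha\in\mu+2\mathbb Z$.

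*Step 3: analytic continuation.* Let $z_j$ be the central generator of the $j$th factor of $S$. Write $\tau(z_j)=e^{i\pi\mu_j^0}$, and put $\mu_j(\theta)=\mu_j^0+\theta(z_j)/\pi$. Then $\operatorname{Ind}_C^{SC}(e^{i\theta}\tau)$ is the tensor product of $e^{i\theta}\tau$ and the induced representations of Step 2 with parameters $\mu_j(\theta)$.

For $\varphi\in\Phi$ and $a,d\in\mathbb Z^n$, put
$$Q_{a,d}(\theta,\nu)=\int_{SC/Z_*}\varphi(sc)\prod_jM(\mu_j(\theta)+2a_j,d_j,\nu_j;s_j)\,e^{i\theta(c)}\tau(c)\,d(sc).$$
The integrand is well defined, and $Q_{a,d}$ is analytic on $\Theta\times\mathbb C^n$.

There are only countably many choices of series. Apply Lemma 1 and Fubini, and change the $\mu_j^0$ by even integers if necessary. We obtain a set of indices $J$ and signs $e_j$, $j\in J$, with the following property. For a positive-measure set of $\theta$ and imaginary $(\nu_j)_{j\notin J}$, the family $\Phi|_{SC}$ is annihilated by
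$$\bigotimes_{j\in J}D^{e_j}_{e_j\mu_j(\theta)}\otimes\bigotimes_{j\notin J}I_{\mu_j(\theta),\nu_j}\otimes e^{i\theta}\tau .$$
By analyticity, $Q_{a,d}(\theta,\nu)=0$ whenever
$$\nu_j=e_j\mu_j(\theta)-1,\qquad e_ja_j\ge0,\qquad e_j(a_j+d_j)\ge0\qquad(j\in J).\tag{2}$$

The $z_j$ are independent in the free abelian group $C/\widetilde FA$. So there are an integer $m>0$ and elements $\gamma_j\in\Theta$, with values in $2\pi\mathbb Z$, such that $\gamma_j(z_i)=2\pi m\delta_{ij}$. For integers $k_j$, $j\in J$, make the substitution
$$\theta\mapsto\theta-\sum_{j\in J} e_jk_j\gamma_j,\qquad a_j\mapsto a_j+e_jk_jm .$$
It leaves the integrand unchanged, and for large $k_j$ it makes the inequalities in (2) hold. Therefore, for *all* $a,d,\theta$,
$$Q_{a,d}(\theta,\nu)=0\quad\text{if }\ \nu_j=e_j\mu_j(\theta)-1-2mk_j\ \text{ with $k_j$ large}\quad(j\in J).$$

As a function of one $\nu_j$, the function $e^{c\nu_j}Q_{a,d}$ is bounded on the left half-plane. These zeros violate the Blaschke condition. Treating one variable at a time, we get $Q_{a,d}\equiv0$.

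The $Q_{a,d}$ include the coefficients of all the principal and discrete series. So $\operatorname{Ind}_{F_*}^{SC}(\tau|_{F_*})$ annihilates $\Phi|_{SC}$. Lemma 2 with $x=y=e$ gives the assertion. ∎

**Lemma 10.** *Let $\psi_0\in C_c(L)$, and put $\psi(h)=\int_U\psi_0(hu)\chi(u)\,du$. If $\psi(e)\ne0$ and $\psi$ vanishes on $B\setminus U$, then $\psi_0$ detects $\operatorname{Ind}_U^L\chi$.*

*Proof.* Suppose not. For $r\in\widetilde R$ put
$$\Psi(r)=\omega'(r)\int_{\mathfrak w}\psi(r\exp Y)\,\omega(\exp Y)\,dY .$$
By (1), the matrix coefficients of $\Psi$ in an orthonormal basis do not detect $\lambda_\zeta$. Apply Lemma 9 and take the trace of $\tau$. With lifts $\tilde s$ of the elements $s\in F$, and $\tilde e=e$, we obtain
$$\sum_{s\in F}\operatorname{tr}\tau(\tilde s)\,\Psi(\tilde s)=0.\tag{3}$$

The finite group $F$ preserves a compatible complex structure on $\mathfrak w$. The corresponding vacuum vector $v_0$ is an eigenvector of $\omega'(\widetilde F)$. It satisfies $\langle\omega(\exp Y)v_0,v_0\rangle=e^{-|Y|^2}$ for a Euclidean norm. For $v_X=\omega(\exp X)v_0$ we have
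$$\langle\omega(\exp Y)v_X,v_X\rangle=e^{i\xi([Y,X])}e^{-|Y|^2},\qquad|\langle\omega'(\tilde s)\omega(\exp Y)v_X,v_X\rangle|=e^{-|Y+X-s^{-1}X|^2}.$$

Take the diagonal coefficient of (3) at $v_X$. For $s\in F_0$ the operator $\omega'(\tilde s)$ is scalar. These terms add up to $\hat h(X)=\int h(Y)e^{i\xi([Y,X])}dY$, where
$$h(Y)=e^{-|Y|^2}\sum_{s\in F_0}c_s\,\psi(s\exp Y),\qquad c_e=\dim\tau .$$
The function $h$ is continuous and compactly supported.

Let $X$ be fixed by no element of $F\setminus F_0$. Estimating the remaining terms gives $\hat h(tX)=O(e^{-ct^2})$ for some $c>0$. But $t\mapsto\hat h(tX)$ is the Fourier transform of a compactly supported measure on $\mathbb R$. Gaussian decay gives that measure an entire density, so it is zero.

Such $X$ are dense, so $h=0$. This contradicts $h(0)=\psi(e)\dim\tau\ne0$. ∎

**Proof of Proposition 4(1).** Let $0\ne f\in C_c(G)$, and let $\mathcal Q\subset G$ be countable and dense. By Lemmas 5 and 6 and (T3), the following properties are generic:

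* $L$ has no circle;
* $K\cap B=\{e\}$;
* for each $x\in\mathcal Q$ there is $y$ with $\int_Uf(yux)\chi(u)\,du\ne0$.

Fix such a tower, and put $\Omega=(\operatorname{supp}f)^{-1}\operatorname{supp}f$. By Lemma 8, choose $x\in\mathcal Q$ with $x\Omega x^{-1}\cap B\subset U$. Take a corresponding $y$, and put $\psi_0(h)=\delta(h)f(yhx)$ for $h\in L$.

Since $\delta=1$ on $U$, we have $\psi(e)\ne0$. Suppose also that $\psi(b)\ne0$ with $b\in B$. Then $yux$ and $ybu'x$ lie in $\operatorname{supp}f$ for some $u,u'\in U$. So $u^{-1}bu'\in x\Omega x^{-1}\cap B$, which gives $b\in U$.

By Lemma 10, $\psi_0$ detects $\operatorname{Ind}_U^L\chi$. By (T0) and Lemma 2, $f$ detects $\pi_t$. By (T1), $f$ detects $\lambda_G$. ∎

## 7. Necessity of (b)

**Proof of Proposition 4(2).** Apply Lemma 6 to countably many conjugates of $K$. Generically, $L$ has no circle and $xKx^{-1}\cap B\ne\{e\}$ for a dense set of $x$. By (T1), it suffices to show that $m_K$ does not detect $\pi_t$ for any such tower.

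The finite group $F_0$ acts on the connected manifold $U\backslash G/K$, with nontrivial stabilizers on a dense set. So the finitely many closed fixed-point sets of its nontrivial elements cover the manifold. One of them has interior. Hence some $s\in F_0\setminus\{e\}$ acts trivially.

Thus for each $g\in G$ there are $u\in U$ and $k\in K$ with $gsu=kg$. If $m$ is the order of $s$, then $(su)^m\in U\cap g^{-1}Kg=\{e\}$. The map $\xi\circ\log:U\to\mathbb R$ is an $s$-invariant homomorphism. It follows that $m\,\xi(\log u)=0$, so $\chi(u)=1$.

Every continuous $K$-fixed vector $v$ of $\pi_t$ therefore satisfies
$$v(gs)=v(gsu)=v(kg)=v(g).$$
Right translation by $s$ is a unitary operator commuting with $\pi_t$. It is not the identity, and it fixes the range of the projection $\pi_t(m_K)$. The orthogonal complement of its fixed space is a nonzero subrepresentation annihilating $m_K$. ∎

## 8. Necessity of (a)

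We use the following consequence of the Plancherel theorem of Harish-Chandra, extended to infinite centre by Herb and Wolf [HW].

> **(P)** Let $H$ be a connected Lie group with reductive Lie algebra, $\mathfrak h$ a Cartan subalgebra, and $\zeta$ a character of a closed central subgroup. The series attached to $\mathfrak h$ contributes a nonzero summand to $\operatorname{Ind}^H\zeta$. Its members have infinitesimal characters $\gamma\in\mathfrak h_{\mathbb C}^*$ with $\gamma(X)\in\frac i2\mathbb Z$ whenever $X\in\mathfrak h$ and $\exp2\pi X=e$.

We also use Tarski's principle: a nonempty semialgebraic set defined over a real closed subfield of $\mathbb R$ has a point over that subfield [BCR].

Fix a basis of $\mathfrak g$. Choose a countable real closed field $\mathbb F\subset\mathbb R$ over which the bracket, the semialgebraic group $\operatorname{Ad}G$, and all points of $\Lambda$ are defined. Let $\mathcal U$ be the enveloping algebra over $\mathbb F(i)$. It is a countable set.

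**Lemma 11.** *If $L$ contains a circle, then a nonzero subrepresentation of $\pi_t$ annihilates a nonzero $D\in\mathcal U$.*

*Proof.* Put $q=\dim G/L$.

*Step 1: a small field of definition.* Conjugating a tower does not change the equivalence class of $\pi_t$. Suppose the first $i$ stages are defined over a real closed field. Then so are $\mathfrak n_i$ and $\mathfrak u_{i+1}$, and we choose affine coordinates on $E_i$ over that field.

Some $\dim G_i/G_{i+1}$ of these coordinates are local coordinates on the orbit $G_i\xi_{i+1}$. Conjugating by an element of $G_i$, we can make them rational without changing the earlier stages. Adjoin the remaining coordinates and take the real closure. In the end the tower is defined over a real closed field $\mathbb F'\subset\mathbb R$ with
$$\operatorname{trdeg}(\mathbb F'/\mathbb F)\le\sum_i(\dim E_i-\dim G_i/G_{i+1})=\dim\mathfrak u-q.\tag{4}$$

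*Step 2: a relation on $L^0$.* Levi factors exist over any field of characteristic zero [Mo], so we may take $\mathfrak r,\mathfrak r',\mathfrak w$ defined over $\mathbb F'$. Since $R$ contains a circle, $\mathfrak r\cap\operatorname{Ad}(G)X_0$ is nonempty for some nonzero $X_0\in\Lambda$. Choose an $\mathbb F'$-point $X$ in it. Then $X\notin\mathfrak z$, and $\exp4\pi X=e$ in $\widetilde R$. Choose a Cartan subalgebra $\mathfrak h\ni X$ of $\mathfrak r$ defined over $\mathbb F'$.

For $c\in i\mathbb Q$, let $b_0$ be the central element of $\mathcal U(\mathfrak r_{\mathbb C})$ with Harish-Chandra image $\prod_w(wX-c)$, where $w$ runs over the complex Weyl group. By (P) and countability, for some $c$ a nonzero subrepresentation $\rho$ of $\operatorname{Ind}_{Z_*}^{\widetilde R^0Z_*}\zeta$ annihilates $b_0$.

In $b_0$, replace each $Y\in\mathfrak z$ by $i\xi(Y)$. Since $X\notin\mathfrak z$, this gives a nonzero $b_1\in\mathcal U(\mathfrak r'_{\mathbb C})$, defined over $\mathbb F'(i)$ and annihilated by $\rho$.

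As in (1), $\sigma=\omega'\omega\otimes\rho$ is a subrepresentation of $\operatorname{Ind}_U^{L^0}\chi$. For an $\mathbb F'$-rational $Y\in\mathfrak r'$ we have $d\omega'(Y)=d\omega(Y^\sharp)$, where $Y^\sharp$ is a quadratic expression in $\mathfrak w$ over $\mathbb F'(i)$. Thus $d\sigma(Y-Y^\sharp)=1\otimes d\rho(Y)$. Substituting $Y-Y^\sharp$ for each basis vector $Y$ in $b_1$ gives an element $b_2$ annihilated by $d\sigma$.

Let $\mathcal I\subset\mathcal U(\mathfrak l_{\mathbb C})$ be the ideal generated by the elements $Y-i\xi(Y)$, $Y\in\mathfrak u$. Ordered monomials in $\mathfrak r'\oplus\mathfrak w$ form a basis modulo $\mathcal I$. The elements $b_1$ and $b_2$ have the same part of highest $\mathfrak r'$-degree, so $b_2\notin\mathcal I$.

Let $\mathcal J\supset\mathcal I$ be the kernel of $d\sigma+d\delta$ in $\mathcal U(\mathfrak l_{\mathbb C})$. The character $d\delta$ is defined over $\mathbb F'$ and vanishes on $\mathfrak u$. Twisting $b_2$ by it gives $b\in\mathcal J\setminus\mathcal I$, defined over $\mathbb F'(i)$.

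*Step 3: reduction modulo $\mathcal J\mathcal U(\mathfrak g_{\mathbb C})$.* Choose an ordered $\mathbb F'$-basis of $\mathfrak g$ consisting of a basis of $\mathfrak u$, then a vector $Y_*\in\mathfrak l$, then the rest of $\mathfrak l$, then a complement. Choose it so that, modulo $\mathcal I$ and after scaling,
$$b=Y_*^m+\text{other ordered monomials of degree at most $m$ without $\mathfrak u$-factors}.$$
A generic linear change of the basis of $\mathfrak l/\mathfrak u$ achieves this.

Call an ordered monomial *reduced* if it has no $\mathfrak u$-factor and its $Y_*$-exponent is less than $m$. There are $O(d^{\,\dim\mathfrak g-\dim\mathfrak u-1})$ reduced monomials of degree at most $d$.

Modulo the right ideal $\mathcal J\mathcal U(\mathfrak g_{\mathbb C})$, we reduce a word by three operations:

* commute adjacent factors;
* replace an initial $Y\in\mathfrak u$ by $i\xi(Y)$;
* eliminate an initial $Y_*^m$ using $b$.

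Give $Y_*$ weight 3 and all other basis vectors weight 2. No operation increases length. Each term that acquires a structure constant, a value of $i\xi$, or a coefficient of $b$ has strictly smaller weight. So a word of length at most $d$ is congruent to a combination of reduced monomials of degree at most $d$. The coefficients are polynomials of degree at most $3d$ in a fixed finite set of constants from $\mathbb F'(i)$.

*Step 4: counting.* Intersect $\operatorname{Ad}G$ near the identity with a suitable rational affine subspace. This gives a connected $q$-dimensional analytic submanifold $\Sigma$ through the identity, transversal to $\operatorname{Ad}L$ and semialgebraic over $\mathbb F$.

Let $\mathcal O$ be the $\mathbb F(i)$-algebra of functions on $\Sigma$ generated by the matrix entries, the constants of Step 3, and the entries of the change of basis. It is a finitely generated domain. By (4), its transcendence degree is at most $\dim\mathfrak u$. So its polynomials of degree $O(d)$ in these generators span a space of dimension $O(d^{\,\dim\mathfrak u})$.

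For each $D$ in a basis of $\mathcal U_{\le d}$, reduce $\operatorname{Ad}(a)D$, $a\in\Sigma$, as in Step 3, and extend linearly. This defines an $\mathbb F(i)$-linear map from $\mathcal U_{\le d}$ to a space of dimension
$$O(d^{\,\dim\mathfrak u})\cdot O(d^{\,\dim\mathfrak g-\dim\mathfrak u-1})=O(d^{\,\dim\mathfrak g-1}).$$
But $\dim\mathcal U_{\le d}$ grows like $d^{\,\dim\mathfrak g}$. So some nonzero $D\in\mathcal U$ satisfies
$$\operatorname{Ad}(a)D\in\mathcal J\mathcal U(\mathfrak g_{\mathbb C})\tag{5}$$
for all $a\in\Sigma$. Since $\mathcal J$ is $L^0$-invariant, (5) holds on the neighbourhood $\operatorname{Ad}(L^0)\Sigma$ of the identity. By analyticity it holds on all of $\operatorname{Ad}G$.

*Step 5: conclusion.* Let $\pi=\operatorname{Ind}_{L^0}^G\sigma\subset\pi_t$. Consider the dense invariant space of vectors $v_\varphi$ from Lemma 2 with $\varphi$ smooth. For $v$ in this space and $Y\in\mathfrak l$,
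$$(d\pi(Y)v)(e)=(d\sigma(Y)+d\delta(Y))\,v(e).$$
Hence $(d\pi(D')v)(e)=0$ for every $D'\in\mathcal J\mathcal U(\mathfrak g_{\mathbb C})$. By (5), for every $g\in G$,
$$(d\pi(D)v)(g)=\big(d\pi(\operatorname{Ad}(g^{-1})D)\,\pi(g^{-1})v\big)(e)=0 .$$
So $\pi$ annihilates $D$. ∎

**Proof of Proposition 4(3).** Suppose that no nonzero subrepresentation of $\lambda_G$ annihilates a nonzero element of $\mathcal U$. Since $\mathcal U$ is countable, (T1) shows that generically the same is true of $\pi_t$. By Lemma 11, generically $L$ has no circle. By Lemma 5, (a) holds. ∎

This completes the proofs of Proposition 4 and Theorem A.
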